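# Gap-free bounds on the Drude weight from the many-body quantum metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the many-body quantum metric bounds the Drude weight with no assumption on the size of the energy gap. On a ring of $L$ cells, with arbitrary density interactions and unrestricted boson occupations, the Drude weight is at most an explicit constant times the flux-averaged metric divided by $L^2$. For bounded short-range Hamiltonians in any dimension, its flux-averaged modulus is at most a constant times the metric per cell divided by $L$, up to a term of order $L^{-2}$. Both bounds vanish in the thermodynamic limit whenever the many-body localization length is finite, whereas the bound of Salerno, Ozawa and Törmä generally stays of order one. An exactly solvable chain shows that the powers of $L$ multiplying the metric are optimal.

---

The response of a ground state to a magnetic flux provides two tests for insulating behaviour. Kohn's test uses the energy, whose curvature, the Drude weight $D_w$, should vanish in an insulator [1]. The test of Souza, Wilkens and Martin uses the wave function: the flux-averaged many-body quantum metric per particle is a squared localization length $\xi^2$, which should remain finite [2]. Closely related measures of localization are studied in Refs. [3,4].

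Salerno, Ozawa and Törmä [5] connected the Drude weight to the metric $\mathfrak g$ by an inequality. For a ring of length $L$ with gap $\varepsilon$, they obtained

$$
D_w\le-\frac{\pi}{L}\langle\hat H_{\rm kin}\rangle-\frac{2\pi}{L}\,\varepsilon\,\mathfrak g . \tag{1}
$$

If the metric is extensive and the gap closes, only the kinetic-energy bound is left. Even with a finite gap, the right-hand side generally does not vanish as $L\to\infty$.

Later geometric inequalities [6–8] likewise rest on optical sum rules and positivity. Watanabe showed that $D_w$ is exponentially small for finite-range Hamiltonians [9], but his argument needs a gap independent of $L$. Without such a gap, Ref. [2] argues from a sum rule that $\xi$ diverges in conductors. That argument gives no finite-size inequality, because the metric omits the Drude peak and, at a fixed flux, can be finite in a metal [10]. We are not aware of an earlier proof that a finite $\xi$ alone forces the Drude weight to vanish.

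In this work, we derive upper bounds that are proportional to the metric and contain no gap. The first, Eq. (8), holds at every flux for the one-dimensional Hamiltonians of Ref. [5]. The second, Eq. (16), holds in every dimension and follows from gauge invariance and the Lieb–Robinson light cone. It also yields a bound at every flux in two and three dimensions, Eq. (18). We then establish the optimality of the first two bounds, up to constants, on a staggered chain.

***The Drude weight and the many-body quantum metric.—*** Consider $N$ bosons or fermions on a periodic lattice of $L^d$ cells, each with finitely many orbitals. Divide the lattice into layers $x=1,\dots,L$, which are single cells when $d=1$. With a flux $\Phi$ along $x$, the Hamiltonian is

$$
\hat H(\Phi)=e^{i\phi}\hat K+e^{-i\phi}\hat K^\dagger+\hat H_\perp,\qquad \phi=\Phi/L,\qquad \hat K=\sum_x\hat K_x . \tag{2}
$$

The first two terms form $\hat H_{\rm kin}$, and $\hat K_x$ moves one particle from layer $x$ to layer $x+1$. The operator $\hat H_\perp$ conserves the particle number $\hat N_x$ of every layer. It contains the potentials, the interactions and any hopping within layers. Translation invariance is not required.

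We assume throughout that the ground state $|\Psi_0\rangle$ of the finite system is nondegenerate at every $\Phi$. Its gap may be arbitrarily small. Let $E(\Phi)$ be its energy, $\omega_m>0$ the excitation energies, and $\hat J=\partial_\phi\hat H$. In the normalization of Ref. [5],

$$
D_w(\Phi)=\pi L^{2-d}E''(\Phi),\qquad 
\mathfrak g(\Phi)=\sum_{m\ne0}\frac{|\langle\Psi_m|\hat J|\Psi_0\rangle|^2}{\omega_m^2}. \tag{3}
$$

Define $\hat X=\sum_xx\hat N_x$ and $\hat{\mathcal U}=e^{2\pi i\hat X/L}$. Then $\hat{\mathcal U}\hat H(\Phi)\hat{\mathcal U}^\dagger=\hat H(\Phi+2\pi)$, so $E$ and $\mathfrak g$ have period $2\pi$. A bar denotes the average over one period. Thus $\overline{D_w}=0$, and the localization length is given by $\xi^2=\bar{\mathfrak g}/N$.

No bound proportional to $\mathfrak g(0)$ alone can exist. Free bosons in a vanishingly weak potential have $\mathfrak g(0)\to0$ while retaining their full Drude weight. We therefore work with $\bar{\mathfrak g}$.

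Let first $d=1$ and $L\ge3$. We redistribute the twist as in Leggett's variational argument [11,12], but along the many-body coordinate $\hat X$. Let $\hat P_s$ project on $\hat X\equiv s \pmod L$, so that $\hat K=\sum_s\hat P_{s+1}\hat K\hat P_s$.

Given real numbers $a_s$ with $\sum_sa_s=1$, choose periodic $f_s$ with $f_{s+1}-f_s=a_s-1/L$. Conjugating $\hat H(\Phi+\delta)$ by $\exp(i\delta\sum_sf_s\hat P_s)$ gives

$$
\hat H_\perp+\sum_s\left(e^{i\phi+i\delta a_s}\hat P_{s+1}\hat K\hat P_s+{\rm H.c.}\right).
$$

Call its $\delta$-derivative at zero $\hat J_a$, and set $k_s=e^{i\phi}\langle\hat P_{s+1}\hat K\hat P_s\rangle$. Second-order perturbation theory yields

$$
E''=-2\sum_sa_s^2\,{\rm Re}\,k_s-2\sum_{m\neq0}\frac{|\langle\Psi_m|\hat J_a|\Psi_0\rangle|^2}{\omega_m}. \tag{4}
$$

The uniform choice $a_s=1/L$, together with $\omega_m\ge\varepsilon$, reproduces Eq. (1).

We instead place the twist where the ground state has little weight. Write $p_s=\langle\hat P_s\rangle$, and let $z=\langle\hat{\mathcal U}\rangle=|z|e^{i\theta}$ be the amplitude used in Ref. [3]. Set

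$$
\eta_s=\left|\sin\left(\frac{\pi s}{L}-\frac\theta2\right)\right|,\qquad a_s=\frac{\sqrt{\eta_s\eta_{s+1}}}{S},\qquad S=\sum_s\sqrt{\eta_s\eta_{s+1}} . \tag{5}
$$

Then $\sum_sp_s\eta_s^2=(1-|z|)/2$, and $S\ge2(L-2)/\pi$ (see the Supplemental Material). Dropping the last term of Eq. (4) and using $|k_s|\le\|\hat K\|\sqrt{p_sp_{s+1}}$, we find

$$
E''\le\frac{2\|\hat K\|}{S^2}\sum_s\left(\eta_s\sqrt{p_s}\right)\left(\eta_{s+1}\sqrt{p_{s+1}}\right)\le\frac{\pi^2\|\hat K\|}{4(L-2)^2}\,(1-|z|). \tag{6}
$$

The state $\hat{\mathcal U}|\Psi_0(\Phi)\rangle$ is the ground state at flux $\Phi+2\pi$. Hence $\arccos|z|$ is the Fubini–Study distance between the two ends of the path traced by the ground state during one period. It cannot exceed the length of that path:

$$
\arccos|z|\le\frac1L\int_0^{2\pi}\!\sqrt{\mathfrak g}\,d\Phi\le\frac{2\pi\sqrt{\bar{\mathfrak g}}}{L},
\qquad\text{so}\qquad 1-|z|\le\frac{2\pi^2\bar{\mathfrak g}}{L^2}. \tag{7}
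$$

Combining Eqs. (6) and (7) gives, at every flux,

$$
\boxed{\;D_w(\Phi)\le\frac{\pi^4}{4}\,D_0\,\frac{\bar{\mathfrak g}}{(L-2)^2},\qquad D_0=\frac{2\pi\|\hat K\|}{L}.\;} \tag{8}
$$

This is the first main result. The norm is taken at fixed $N$. For hopping amplitude $t_0$, one has $\|\hat K\|\le t_0N$ in the Bose–Hubbard chain and $\|\hat K\|\le2t_0N$ in the Creutz ladder of Ref. [5]. No occupation cutoff is needed, and the strength and range of the interaction play no role.

At fixed density and finite $\xi$, the right-hand side of Eq. (8) is of order $\xi^2/L$. Since $\overline{D_w}=0$, twice this quantity also bounds $\overline{|D_w|}$.

The derivation also holds within any symmetry sector preserved by $\hat K$, $\hat H_\perp$ and $\hat{\mathcal U}$. This includes each momentum sector of a translation-invariant ring with integer $N/L$, so nearly degenerate density waves can be treated separately.

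***Higher dimensions.—*** For $d\ge2$, an extensive metric no longer makes the length in Eq. (7) small, and we use locality instead. In this section $d\geq1$ is arbitrary and $L\ge10$. We assume that the parts of Eq. (2) are sums of terms of bounded range and bounded norm, uniformly in $L$. This covers fermions, spins, and bosons with a fixed maximal occupation.

The Lieb–Robinson theorem [13,14] then provides constants $c,\mu,v>0$, independent of $L$ and $\Phi$, such that local hopping operators $\hat A$ and $\hat B$ at graph distance $R$ satisfy

$$
\|[\hat A(t),\hat B]\|\le c\,\|\hat A\|\,\|\hat B\|\,e^{-\mu(R-v|t|/2)} . \tag{9}
$$

Thus $v$ is twice the Lieb–Robinson velocity. Below, $C$ denotes constants independent of $L$ and $\Phi$.

Give each $\hat K_x$ its own phase $A_x$, and evaluate all derivatives at $A_x=\phi$. By gauge invariance the ground-state energy depends only on $\sum_xA_x$. Therefore $\partial_{A_x}\partial_{A_y}E=E''$ for every pair $x,y$.

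Let $\hat J_x=\partial_{A_x}\hat H$ and $j_x^m=\langle\Psi_m|\hat J_x|\Psi_0\rangle$, and define the real-time conductivity

$$
\sigma_{xy}(t)=E''+2\sum_{m\ne0}\frac{\cos\omega_mt}{\omega_m}\,{\rm Re}\left(j_x^{m*}j_y^m\right). \tag{10}
$$

The perturbative expression for $\partial_{A_x}\partial_{A_y}E$ shows that $\sigma_{xy}(0)=\langle\partial_{A_x}\partial_{A_y}\hat H\rangle$, which vanishes for $x\ne y$. Differentiating Eq. (10) gives

$$
\dot\sigma_{xy}(t)=-\frac i2\left\langle[\hat J_x(t),\hat J_y]+[\hat J_y(t),\hat J_x]\right\rangle . \tag{11}
$$

Take $r=x-y$ in $(-L/2,L/2]$. Summing Eq. (9) over the transverse positions and integrating Eq. (11), we obtain

$$
|\sigma_{xy}(t)|\le CL^{d-1}|r|\,e^{-\mu|r|/2}\qquad\text{for } r\neq0,\ \ |t|\le|r|/v . \tag{12}
$$

We now integrate $\sigma_{xy}$ against a function that vanishes inside the light cone and whose Fourier transform has a definite sign at all nonzero wave vectors. The strategy resembles the linear-programming bounds for sphere packing [15].

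Let $F(\rho)=(1-\rho)^3$ for $0\le\rho\le1$ and $F(\rho)=0$ for $\rho>1$. With $\tau=L/2v$, define

$$
u(t)=F\!\left(\frac{|t|}{\tau}\right),\qquad b(r,t)=F\!\left(\max\left\{\frac{|t|}{\tau},\frac{2|r|}{L}\right\}\right),\qquad w=u-b . \tag{13}
$$

The Supplemental Material proves three properties:

1. $w(r,t)=0$ for $|t|\ge|r|/v$, and $0\le w\le6|r|/L$ everywhere.
2. The matrix $B_{xy}(\omega)=\int b(x-y,t)\cos\omega t\,dt$ is positive semidefinite for every $\omega$.
3. $\alpha=\sum_{x,y}\int w(x-y,t)\,dt\ge L^3/8v$.

Consider $\mathcal R=\sum_{x,y}\int w(x-y,t)\,\sigma_{xy}(t)\,dt$. Property 1 and Eq. (12) give

$$
|\mathcal R|\le L\sum_{r\neq0}\frac{2|r|}{v}\,\frac{6|r|}{L}\,CL^{d-1}|r|e^{-\mu|r|/2}\le C'L^{d-1}.
$$

On the other hand, inserting Eq. (10) and writing $\tilde u(\omega)=\int u(t)\cos\omega t\,dt$, we find

$$
\mathcal R=\alpha E''+2\sum_{m\ne0}\frac{\tilde u(\omega_m)}{\omega_m}\Big|\sum_xj_x^m\Big|^2-2\sum_{m\ne0}\frac{1}{\omega_m}\sum_{x,y}j_x^{m*}B_{xy}(\omega_m)j_y^m . \tag{14}
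$$

The last sum is non-negative by property 2. Integration by parts gives $|\omega\tilde u(\omega)|\le\int|u'|\,dt=2$, so the middle term is at most $4\mathfrak g$. Hence $\alpha E''\ge-4\mathfrak g-C'L^{d-1}$. Property 3 turns this into

$$
D_w(\Phi)\ge-32\pi\,\frac vL\,\frac{\mathfrak g(\Phi)}{L^d}-\frac{C}{L^2}. \tag{15}
$$

Equation (15) is a gap-free lower bound that accompanies Eq. (1) at each flux. Periodicity converts it into an upper bound. Because $\overline{D_w}=0$, the average of $|D_w|$ is twice the average of the negative part of $D_w$, and so

$$
\boxed{\;\overline{|D_w|}\le64\pi\,\frac vL\,\frac{\bar{\mathfrak g}}{L^d}+\frac{2C}{L^2}.\;} \tag{16}
$$

This is the second main result. It holds at any fixed transverse twists, and can be averaged over them because it is linear in the metric.

Equation (16) also controls the finite-twist Drude weight, $D_w^{\rm fin}(\Phi)=2\pi L^{2-d}[E(\Phi)-E(0)]/\Phi^2$. This is the discretized form used in Ref. [5], and it corresponds to the helicity modulus [16]. The periodic function $E'$ has a zero, so $|E'|\le\pi\overline{|E''|}$. It follows that

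$$
|D_w^{\rm fin}(\Phi)|\le\frac{2\pi}{|\Phi|}\,\overline{|D_w|}. \tag{17}
$$

If $D_w^{\rm fin}$ has a nonzero thermodynamic limit at some fixed $\Phi$ and fixed density, then $\xi^2$ must grow at least linearly in $L$.

An average does not by itself exclude a narrow peak of $D_w$ at $\Phi=0$. In one dimension Eq. (8) excludes it. In two and three dimensions, suppose that $\mathfrak g(\Phi)\le\gamma L^d$ for all $\Phi$ and $L$. The Supplemental Material shows that then

$$
\boxed{\;\max_\Phi|D_w(\Phi)|\le C_\gamma\,L^{-1/5}\ \ (d=2),\qquad \max_\Phi|D_w(\Phi)|\le C_\gamma\,L^{-1/12}\ \ (d=3).\;} \tag{18}
$$

Equations (15)–(17) extend to a multiplet of $q$ lowest states that never touches the rest of the spectrum. One takes $E$ to be their mean energy and replaces each sum over $m$ by $q^{-1}$ times the sum over transitions out of the multiplet. Transitions inside the multiplet cancel from Eq. (11) by cyclicity of the trace, and the remaining steps are unchanged.

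***The staggered chain.—*** We test the bounds on hard-core bosons with hopping $t_0$ and potential $(-1)^x\Delta$, at half filling on a ring of even length. Here $D_0\le\pi t_0$. The Jordan–Wigner transformation gives free fermions with bands $\pm\Omega(k)$ and mixing angle $\vartheta(k)$, where

$$
\Omega(k)=\sqrt{\Delta^2+4t_0^2\cos^2k},\qquad \vartheta(k)=\arctan\frac{2t_0\cos k}{\Delta}.
$$

The Supplemental Material derives

$$
\bar{\mathfrak g}\le\frac{Lt_0}{4\Delta},\qquad \min\Big\{\max_\Phi D_w,\ \overline{|D_w|}\Big\}\ge2t_0\,e^{-L\Delta/2t_0}. \tag{19}
$$

At fixed $\Delta$, the right-hand side of Eq. (1) tends to the positive constant $\frac12\int_0^\pi\vartheta'^2(\Omega-\Delta)\,dk$. The right-hand side of Eq. (8) is at most $\pi^5t_0^2L/[16\Delta(L-2)^2]$, which is smaller by a factor of order $L$.

To see that the bounds are optimal, take $\Delta=2t_0/L$. Then $\bar{\mathfrak g}\le L^2/8$, and

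$$
\max_\Phi D_w\ge\frac{2t_0}{e}\ge\frac{16}{\pi e}\,D_0\,\frac{\bar{\mathfrak g}}{L^2}.
$$

For large $L$, the constant in Eq. (8) is therefore within a factor of about 13 of the best possible one.

For $d\ge2$, stack $L^{d-1}$ decoupled copies of the fermionic chain, and switch off the hopping in all but a fraction $p$ of them. This gives

$$
\overline{|D_w|}\ge\frac{2pt_0}{e},\qquad \frac{\bar{\mathfrak g}}{L^d}\le\frac{pL}{8}.
$$

The factor $1/L$ in Eq. (16) thus cannot be replaced by anything that decays faster. With $p=1/L$, the localization length is finite and $\overline{|D_w|}$ is of order $1/L$.

***Discussion and conclusions.—*** We have shown that a finite many-body localization length forces the Drude weight to vanish, with no condition on the size of the gap. The statement holds for the flux-averaged modulus and for finite twists in every dimension. Kohn's curvature at a fixed flux is bounded by Eq. (8) in one dimension, and by Eq. (18) in two and three dimensions when the metric per cell is bounded at all fluxes.

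The metric plays opposite roles in Eq. (1) and in our bounds. At one flux, it measures optical weight that has left the Drude peak. Over a full period, it measures the rearrangement of the ground state that a stiff system must undergo for its energy to return to the initial value. A superfluid therefore requires a superextensive averaged metric.

The results have the following limits.

- In a superfluid, Eq. (8) constrains the metric rather than estimating $D_w$, and Eq. (1) can be numerically tighter. Both follow from Eq. (4), and their minimum is always a valid bound.
- For finite-range systems with a uniform gap, the exponential bound of Ref. [9] is stronger than ours.
- For $d\ge2$, our proof requires an occupation cutoff for bosons.
- We do not claim that the exponents in Eq. (18) are optimal, and we have no analogue of that equation for $d\ge4$.

## Supplemental Material

### NORMALIZATION OF THE TWIST PROFILE

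For the quantities in Eq. (5),

$$
S\ge\sum_s\min(\eta_s,\eta_{s+1})=\sum_s\eta_s-\frac12\sum_s|\eta_{s+1}-\eta_s| .
$$

The total variation of $|\sin|$ over one period is 2, so the last term is at most 1 in magnitude.

Put $y=\pi/2L$. Summing the sines gives $\sum_s\eta_s=\cos\beta/\sin y$ for some $|\beta|\le y$, and hence $\sum_s\eta_s\ge\cot y$. The function $1/y-\cot y$ is increasing and equals $4/\pi-1$ at $y=\pi/4$. Therefore

$$
S\ge\cot y-1\ge\frac1y-\frac4\pi=\frac{2(L-2)}{\pi}.
$$

### PROPERTIES OF THE TEST FUNCTION

*Property 1.* If $|t|\ge|r|/v$, then $|t|/\tau\ge2|r|/L$, so $b=u$. Otherwise $w=F(|t|/\tau)-F(2|r|/L)$. This lies between $0$ and $6|r|/L$ because $-3\le F'\le0$.

*Property 2.* Up to a rotation, the positivity needed here is the two-dimensional case of a theorem of Berens and Xu [17]. We include a direct proof.

The function $F(\max\{|y_1|,|y_2|\})$ is a superposition of the indicator functions of the squares $[-\rho,\rho]^2$, with weight $3(1-\rho)^2$ for $0\le\rho\le1$. Its Fourier transform is

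$$
\int_0^1 3(1-\rho)^2\,\frac{4\sin k_1\rho\,\sin k_2\rho}{k_1k_2}\,d\rho=\frac{2\,[G(k_1-k_2)-G(k_1+k_2)]}{k_1k_2}, \tag{S1}
$$

where

$$
G(k)=\int_0^13(1-\rho)^2\cos k\rho\,d\rho=\frac{6(k-\sin k)}{k^3}.
$$

The function $G$ is even, with $G'(k)=-6[k(2+\cos k)-3\sin k]/k^4$. The bracket is non-negative for $k>0$, because

$$
\frac{d}{dk}\left[k-\frac{3\sin k}{2+\cos k}\right]=\frac{(1-\cos k)^2}{(2+\cos k)^2}\ge0 .
$$

Thus $G$ decreases with $|k|$. Equation (S1) is then non-negative for $k_1,k_2>0$, and everywhere by symmetry and continuity.

After rescaling, $r\mapsto\int b(r,t)\cos\omega t\,dt$ is a continuous function on the real line with non-negative Fourier transform. It is therefore positive definite, and so is its restriction to the integers. The Fourier series of that restriction is non-negative. Since the function vanishes for $|r|\ge L/2$, the values of this series at the wave vectors $2\pi n/L$ are exactly the eigenvalues of the circulant matrix $B(\omega)$.

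*Property 3.* We have $\int w(r,t)\,dt=\tau h(2|r|/L)$, where

$$
h(\rho)=2\int_0^\rho[F(y)-F(\rho)]\,dy .
$$

This function increases from $0$ to $1/2$ on $[0,1]$, and $\int_0^1h\,d\rho=2/5-1/10=3/10$.

The total variation of $h(2|r|/L)$ around the ring is 1. Its sum over the $L$ sites therefore differs from its integral by at most $1/2$. For $L\ge10$,

$$
\alpha\ge L\tau\left(\frac{3L}{10}-\frac12\right)\ge\frac{L^2\tau}{4}=\frac{L^3}{8v}.
$$

### THE DRUDE WEIGHT AT A FIXED FLUX

We prove Eq. (18), allowing constants to depend on $\gamma$. For $T\ge1$, define

$$
\hat O_T=-\hat H_{\rm kin}-i\int_0^T\left(1-\frac tT\right)[\hat J(t),\hat J]\,dt,\qquad M(\Phi)=\frac{\pi\langle\hat O_T\rangle}{L^d}.
$$

By Eq. (11), $\langle\hat O_T\rangle$ is the average of $\sum_{x,y}\sigma_{xy}(t)$ over $0\le t\le T$. By Eq. (10), this average equals

$$
L^2E''+\frac2T\sum_{m\ne0}\frac{|\langle\Psi_m|\hat J|\Psi_0\rangle|^2}{\omega_m^2}\sin\omega_mT .
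$$

Consequently,

$$
|M(\Phi)-D_w(\Phi)|\le2\pi\gamma/T . \tag{S2}
$$

Next we bound the slope of $M$. Equation (9), combined with the trivial bound on commutators, gives $\|[\hat J(t),\hat J]\|\le CL^dT^d$ for $0\le t\le T$. Hence $\|\hat O_T\|\le CL^dT^{d+1}$.

To differentiate $\hat O_T$, use $\partial_\phi\hat H_{\rm kin}=\hat J$, $\partial_\phi\hat J=-\hat H_{\rm kin}$, and Duhamel's formula,

$$
\partial_\phi[\hat J(t)]=-\hat H_{\rm kin}(t)+i\int_0^t[\hat J(t'),\hat J(t)]\,dt' .
$$

The single commutators that result are bounded as before. The double commutator is a sum of terms $[[\hat A_1(t'),\hat A_2(t)],\hat A_3]$ with local $\hat A_i$. Let $R$ be the largest distance between their three positions. There are two cases.

- If positions 1 and 2 are at least $R/3$ apart, apply Eq. (9) to the inner commutator.
- Otherwise both are at least $2R/3$ from position 3. Apply the Jacobi identity and then Eq. (9).

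In either case the norm is at most $C\min\{1,e^{-\mu(R/3-vT/2)}\}$. The sum over positions is at most $CL^dT^{2d}$. The two time integrals then give $\|\partial_\phi\hat O_T\|\le CL^dT^{2d+2}$.

In the parallel-transport gauge, $\|\partial_\phi\Psi_0\|=\sqrt{\mathfrak g}\le\sqrt\gamma\,L^{d/2}$. Therefore

$$
|M'(\Phi)|\le\frac{\pi}{L^{d+1}}\left(2\sqrt{\mathfrak g}\,\|\hat O_T\|+\|\partial_\phi\hat O_T\|\right)\le C\left(T^{d+1}L^{d/2-1}+\frac{T^{2d+2}}{L}\right)\equiv\lambda . \tag{S3}
$$

Fix $\Phi_0$ and $0<\delta\le\pi$. For $|\Phi-\Phi_0|\le\delta$, Eqs. (S2) and (S3) imply

$$
|D_w(\Phi_0)|\le|D_w(\Phi)|+\frac{4\pi\gamma}{T}+\lambda\delta .
$$

The average of $|D_w(\Phi)|$ over this interval is at most $\pi\overline{|D_w|}/\delta$, and Eq. (16) gives $\overline{|D_w|}\le C/L$. Choosing $\delta=T/L$, we obtain

$$
|D_w(\Phi_0)|\le C\left(T^{-1}+T^{d+2}L^{d/2-2}+T^{2d+3}L^{-2}\right).
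$$

Take $T=L^{1/5}$ for $d=2$ and $T=L^{1/12}$ for $d=3$. The first two terms are then equal and the third is smaller, which proves Eq. (18).

### ESTIMATES FOR THE STAGGERED CHAIN

The Jordan–Wigner transformation does not depend on $\Phi$. It can shift the effective flux by $\pi$, which does not affect maxima or averages. The ground state has one fermion in each two-level block, so

$$
E=-\sum_k\Omega(k),\qquad \mathfrak g=\frac14\sum_k\vartheta'(k)^2 .
$$

Here $k$ runs over the $L/2$ values $(2\pi n+\Phi)/L$ modulo $\pi$. Since $|\vartheta'|\le2t_0/\Delta$ and $\int_0^\pi|\vartheta'|\,dk\le\pi$,

$$
\bar{\mathfrak g}=\frac{L}{8\pi}\int_0^\pi\vartheta'^2\,dk\le\frac{Lt_0}{4\Delta}.
$$

Let $D_1=\overline{D_we^{i\Phi}}$. Integrating twice by parts gives

$$
|D_1|=\pi L\left|\overline{Ee^{i\Phi}}\right|=\frac{L^2}{2}\left|\int_0^\pi\Omega(k)e^{iLk}dk\right| .
$$

The integrand has period $\pi$. We may therefore deform the contour onto the branch cut $k=\pi/2+iy$, $y\ge y_0$, where $\sinh y_0=\Delta/2t_0$. This gives

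$$
|D_1|=2t_0L^2\int_{y_0}^\infty\sqrt{\sinh^2y-\sinh^2y_0}\;e^{-Ly}dy\ge2t_0e^{-Ly_0}\ge2t_0e^{-L\Delta/2t_0}.
$$

The first inequality uses $\sqrt{\sinh^2y-\sinh^2y_0}\ge y-y_0$, and the second uses $y_0\le\Delta/2t_0$.

Clearly $\overline{|D_w|}\ge|D_1|$. Moreover, $\max D_w-D_w(\Phi)$ is non-negative and has mean $\max D_w$. Its first Fourier coefficient is $-D_1$, so $\max D_w\ge|D_1|$ as well. This proves Eq. (19).

Finally, by Eq. (4) with $a_s=1/L$, the right-hand side of Eq. (1) exceeds $D_w$ by

$$
\frac{2\pi}{L}\sum_{m\ne0}\frac{|\langle\Psi_m|\hat J|\Psi_0\rangle|^2(\omega_m-\varepsilon)}{\omega_m^2}=\frac{\pi}{2L}\sum_k\vartheta'(k)^2\,[2\Omega(k)-\varepsilon].
$$

At fixed $\Delta$ and $L\to\infty$, we have $\varepsilon\to2\Delta$ and $D_w\to-\frac12\int_0^\pi\Omega''\,dk=0$. The right-hand side of Eq. (1) thus tends to $\frac12\int_0^\pi\vartheta'^2(\Omega-\Delta)\,dk$, as stated in the main text.
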